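\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bR}{\mathbf R}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mw}{\mathfrak M_2^{\rm wt}}
\newcommand{\Md}{\mathfrak M_2^{\rm div}}
\newcommand{\tMw}{\widetilde{\mathfrak M}_2^{\rm wt}}
\newcommand{\tMd}{\widetilde{\mathfrak M}_2^{\rm div}}
\newcommand{\MP}{\overline M_2(\PP^n,d)}
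\newcommand{\tMP}{\widetilde M_2(\PP^n,d)}
\newcommand{\pa}{\partial}

\title[A short resolution of genus two stable maps]
{Genus Two Stable Maps, the Hyperelliptic Involution and a Short Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu, Li and Niu that resolves the moduli of genus two stable maps to projective space and locally diagonalizes its tautological derived objects. The analysis of degenerate curves is replaced by the observation that the divisor of conjugate pairs is fixed by an involution. All blowups have smooth centers and take place on the stack of weighted curves, so no gluing is needed. The derived objects of all positive twists become locally diagonalizable on the entire resulting space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

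The moduli space $\overline M_g(\PP^n,d)$ of stable maps is smooth when $g=0$, but it acquires every type of singularity as $g$, $n$ and $d$ vary \cite{Va}. In genus one, Vakil and Zinger \cite{VZ} desingularized its main component. Hu and Li \cite{HL10} then treated the whole space by blowing up the stack of weighted curves.

Hu, Li and Niu \cite{HLN} settled genus two. They blow up ten families of explicit centers and follow a matrix through these blowups, according to the shape of the curve and the positions of its Weierstrass and conjugate points. Hu and Niu \cite{HN} gave a second construction, by nine applications of their theory of twisted fields. Battistella and Carocci \cite{BC} desingularized the main component by means of admissible covers and Gorenstein curves. In any genus, the tautological derived objects can be diagonalized by blowing up ideals of minors \cite{HL11,CMMP}, but the resulting base need not be smooth.

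The purpose of this article is to prove the main theorem of \cite{HLN}, including the smoothness of the centers and the consequences for singularities, by a short argument. It uses no dual graphs, no Weierstrass loci and no general resolution theorem.

\smallskip
Fix $n,d\ge1$. Let $\Mw$ be the stack of connected nodal curves of genus two whose components carry nonnegative integer weights of sum $d$, such that each smooth rational component of weight zero contains at least three nodes. Let $\Md$ be the stack of pairs $(C,D)$, where $D$ is a reduced divisor in the smooth locus of $C$ whose multidegree is such a weighting. (In \cite{HLN} these symbols denote the disjoint unions over all $d$. The degrees can be treated separately.) Taking multidegrees defines morphisms
\[
 \Md\longrightarrow\Mw\longleftarrow\MP .
\]
For an open substack $U\subset\MP$, let $\mathbf H_U$ be the set of hyperplanes $H\subset\PP^n$ for which $[C,u]\mapsto(C,u^{-1}(H))$ defines a morphism $f_{U,H}:U\to\Md$. Write $(\pi,\ff)$ for the universal curve and map over $\MP$.

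We call a matrix \textsf{diagonalizable} if invertible row and column operations bring it to the form $\operatorname{diag}(p_1,\dots,p_r)\oplus0$ with $p_1\mid\cdots\mid p_r$. A derived object is \textsf{locally diagonalizable} if it is represented \'etale locally by a two-term complex of free sheaves with such a matrix.

\begin{mthm}\label{main}
There is a finite sequence of blowups $\tMw\to\Mw$, along smooth centers lying over the locus of singular curves, with the following properties. Set
\[
 \tMd=\Md\times_{\Mw}\tMw,\qquad \tMP=\MP\times_{\Mw}\tMw .
\]
Then $\tMd\to\Md$ is a sequence of blowups along smooth centers, and $\tMP$ is a Deligne--Mumford stack, proper over $\MP$. For every open $U\subset\MP$ and every $H\in\mathbf H_U$ there is an isomorphism over $U$
\[
 U\times_{f_{U,H};\,\Md}\tMd\;\cong\;U\times_{\MP}\tMP .
\]
For every $k\ge1$, the pullback of $\bR\pi_*\ff^*\sO_{\PP^n}(k)$ to $\tMP$ is locally diagonalizable.
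\end{mthm}

This contains \cite[Theorem 1]{HLN}, where the case $k>1$ is asserted on the main component, that is, on the closure of the locus of maps with smooth domain.

\begin{mcor}\label{nc}
The singularities of $\tMP$ are at worst normal crossings, and its irreducible components are smooth. If $d>2$, the main component has dimension $d(n+1)-n+3$.
\end{mcor}

As in \cite{HL10,HLN}, normal crossings means that the local equations are products of members of a coordinate system, with repetitions allowed. The exact form is \eqref{final}. Irreducible components carry their reduced structure.

\begin{mcor}\label{free}
Let $N$ be an irreducible component of $\tMP$, with universal family $(\pi_N,\ff_N)$. Then $\pi_{N*}\ff_N^*\sO_{\PP^n}(k)$ is locally free for every $k\ge1$. If $d>2$ and $N$ is the main component, its rank is $kd-1$.
\end{mcor}

These statements give Corollaries 2 and 3 of \cite{HLN}. They also give the conclusions of its Theorem 4 on a single stack, independent of $k$. Our centers are produced by an algorithm involving choices. We claim no modular description of them, and our stack need not be the one constructed in \cite{HLN}.

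\smallskip
The local equations of $\MP$ are governed by the $2\times d$ matrix $\varphi$ of values of the differentials of $C$ at the points of $D$. The proof rests on two observations about this matrix.

The first is that the $2\times2$ minors vanish along the divisor of conjugate pairs, and this divisor is fixed by the involution $(p,q)\mapsto(\bar q,\bar p)$, where the bar is hyperelliptic conjugation. The involution either preserves each local branch of the boundary or exchanges two of them. This determines the equation of the divisor at every degenerate curve at once (Lemma~\ref{reflection}).

The second is that the ideal of $2\times2$ minors need not be made principal on the base. It suffices to principalize the larger ideal $J$ obtained by adjoining the derivatives of the minors with respect to the points of $D$. This can be done on $\Mw$, in three elementary rounds. A stable map supplies a relation among the columns of $\varphi$ with invertible coefficients, and this relation completes the diagonalization (Proposition~\ref{local}). The gluing argument of \cite[\S5.1]{HLN} is then unnecessary.

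Several ideas are borrowed. The description of stable maps as the kernel of a matrix over $\Md$, and the fiber product over weighted curves, come from \cite{HL10}. Diagonalization through ideals of minors comes from \cite{HL11}. The two local forms of the conjugate divisor, and congruences between its various equations, were found by other means in \cite[\S\S2.6--2.7]{HLN}. In \cite{BC}, centers depending on the line bundle are avoided in a different way, by passing to admissible covers. Removing the monomial part of an ideal first, and detecting it by logarithmic derivatives, follows Koll\'ar \cite{Ko} and Abramovich, Temkin and W{\l}odarczyk \cite{ATW}. Lemma~\ref{goward} is a version of Goward's algorithm \cite{Go}. We prove everything that we need from these works, apart from the basic properties of the moduli stacks recalled in \S\ref{setup}.

The ground field $\kk$ is algebraically closed of characteristic zero, and points are $\kk$-points.

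\section{Local equations of $\MP$}

\subsection{Setup}\label{setup}

Let $X$ be a smooth scheme or stack with a normal crossing divisor, called its \textsf{boundary}. On a stack, local statements refer to smooth charts. \'Etale locally at a point, the boundary is $z_1\cdots z_s=0$, where the \textsf{boundary parameters} $z_i$ vanish at the point and are part of a coordinate system. The boundary is \textsf{simple} if it is a union of smooth divisors. In that case the $z_i$ exist Zariski locally.

A \textsf{monomial} is a regular function with no zero off the boundary. Locally it is a unit times a product of powers of the $z_i$. An ideal is \textsf{monomial} if it is \'etale locally generated by monomials.

Let $T_X^{\log}$ be the bundle of vector fields tangent to the boundary. For an ideal $I$, let $I^+$ be the ideal generated by all $a$ and $\xi a$, where $a\in I$ and $\xi\in T^{\log}_X$. It is enough to let $a$ run through generators of $I$. Every monomial $\mu$ satisfies $\xi\mu\in(\mu)$. We have
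\begin{equation}\label{plus}
 (I+I')^+=I^++(I')^+,\qquad (\mu I)^+=\mu I^+ .
\end{equation}
A function $\kappa$ is \textsf{transverse} if $(\kappa)^+=(1)$. This means that $d\kappa,dz_1,\dots,dz_s$ are independent at every zero of $\kappa$. In particular, units are transverse.

Let $g:X'\to X$ send the complement of the boundary into the complement of the boundary. Then monomials pull back to monomials. We call $g$ \textsf{log smooth} if $T_{X'}^{\log}\to g^*T_X^{\log}$ is surjective. In that case the chain rule gives
\begin{equation}\label{pull}
 (I\sO_{X'})^+=I^+\sO_{X'},
\end{equation}
so transverse functions pull back to transverse functions. Smooth morphisms are log smooth, and so are blowups along centers locally cut out by boundary parameters. Here, and for all blowups below, the new boundary is the reduced preimage of the old one.

We use the following standard facts \cite{DM,Kn}.
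\begin{itemize}
\item The stacks of pointed nodal curves, and their open substacks $\Mb_{2,m}$ of stable curves, are smooth. The singular curves form a normal crossing boundary.
\item The forgetful morphism $\Mb_{2,m+1}\to\Mb_{2,m}$ is the universal curve. Near a node it has the form $xy=z$ with $z$ a boundary parameter, so it is log smooth.
\item Forgetting marked points and stabilizing does not change the bundle of global differentials of a family of curves.
\item The automorphism scheme of a family of stable curves is finite over the base.
\end{itemize}
Also, $\Mw$ is of finite type and \'etale over the stack of nodal curves \cite[\S2.1]{HL10}. The morphism $\Md\to\Mw$ is smooth and of finite type. Its fibers are nonempty and connected, being dense open subsets of products of symmetric powers of irreducible curves.

\subsection{The structural matrices}\label{matrices}

Let $\fX$ be $\Mw$ or one of the blowups to be constructed, and put $\fY=\Md\times_{\Mw}\fX$. We cover $\fY$ by \textsf{charts} of the following kind. Take a smooth morphism $S\to\fX$ from an affine scheme, with curve $\cC\to S$ and a basis $\omega_1,\omega_2$ of global sections of $\omega_{\cC/S}$. Let
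\[
 V\subset\cC\times_S\cdots\times_S\cC
\]
be a small affine open set of $d$-tuples $(\delta_1,\dots,\delta_d)$ of distinct smooth points whose sum $D$ has the prescribed multidegree. Choose a relative coordinate $t_i$ on the $i$-th factor, and let $\pa_i=\pa/\pa t_i$. These vector fields form a basis of $T_{V/S}$ and lie in $T_V^{\log}$. Put
\[
 \varphi_i=\begin{pmatrix}(\omega_1/dt_i)(\delta_i)\\ (\omega_2/dt_i)(\delta_i)\end{pmatrix},
 \qquad \Delta_{ij}=\det(\varphi_i,\varphi_j).
\]
Note that $\pa_j\varphi_i=0$ for $j\ne i$. Let $\varphi^{(k)}$ be the $2\times kd$ matrix with columns $\pa_i^r\varphi_i$, where $1\le i\le d$ and $0\le r<k$. Write $\varphi=\varphi^{(1)}$, and let $\rho:\cC_V\to V$ be the pulled back curve.

\begin{lemm}\label{complex}
The object $\bR\rho_*\sO(kD)$ is represented, compatibly with any base change, by
\[
 (0,\varphi^{(k)}):\ \sO_V\oplus\sO_V^{kd}\longrightarrow\sO_V^2 .
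\]
For $k=1$, the coordinates in $\sO_V^d$ of a section $f$ of $\sO(D)$ are the residues of $f\,dt_i$ at $\delta_i$.
\end{lemm}

\begin{proof}
The cohomology sheaves of $\bR\rho_*\sO$ are $\sO_V$ and $(\rho_*\omega)^\vee=\sO_V^2$. Since $V$ is affine, $\bR\rho_*\sO\cong\sO_V\oplus\sO_V^2[-1]$. The sequence
\[
 0\longrightarrow\sO\longrightarrow\sO(kD)\longrightarrow\sO(kD)|_{kD}\longrightarrow0
\]
therefore presents $\bR\rho_*\sO(kD)$ as the sum of $\sO_V$ and the two-term complex given by the connecting map $\rho_*(\sO(kD)|_{kD})\to(\rho_*\omega)^\vee$. By Serre duality, this map is the residue pairing up to sign. It sends the polar part $r!\,(t_i-t_i(\delta_i))^{-r-1}$ to $\pa_i^r\varphi_i$. As $\rho$ is flat and proper, the derived pushforward commutes with base change.
\end{proof}

Let $I_1$ and $I_2$ be the ideals generated by the entries and by the $2\times2$ minors of $\varphi$, and put
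\[
 J=I_2+(\,\pa_ia: a\in I_2,\ 1\le i\le d\,)=(\,\Delta_{ij},\ \pa_j\Delta_{ij}: i\ne j\,).
\]
The connecting map and the relative tangent bundle of $\fY/\fX$ are intrinsic, so these are ideal sheaves on $\fY$. When $\fX$ is blown up, the $\varphi_i$ and $\pa_i$ pull back, and hence so do the three ideals.

Suppose that the entries of a matrix with two rows over a local domain generate a principal ideal $(\alpha)\ne0$. Call a column a \textsf{pivot} if its entries already generate $(\alpha)$. At least one column is a pivot.

\begin{lemm}\label{pivot}
Let the columns be $a_1,\dots,a_m$, with $a_1$ a pivot. Then the ideal of $2\times2$ minors is generated by the elements $\det(a_1,a_j)$. If this ideal equals $(\mu)\neq0$, then the matrix is diagonalizable, with diagonal entries $\alpha$ and $\mu/\alpha$.
\end{lemm}

\begin{proof}
Complete $e_1=a_1/\alpha$ to a basis $e_1,e_2$ of determinant one. Then
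\begin{equation}\label{basis}
 a_j=\alpha c_j\,e_1+\frac{\det(a_1,a_j)}{\alpha}\,e_2,\qquad c_1=1,
\end{equation}
for some ring elements $c_j$. Use the first column to clear the rest of the first row. This proves the first assertion. In the second assertion, one entry of the second row is a unit times $\mu/\alpha$ and clears the others. Like every entry, it is divisible by $\alpha$.
\end{proof}

\subsection{The conjugate locus}

Let $p$ be a point of a smooth genus two curve, with hyperelliptic conjugate $\bar p$. The differential $\omega_1(p)\omega_2-\omega_2(p)\omega_1$ is nonzero and has divisor $p+\bar p$. Therefore, off the boundary and for $i\ne j$,
\begin{equation}\label{interior}
 \Delta_{ij}=0\iff\delta_j=\bar\delta_i,
 \qquad\text{and at such points}\quad\pa_i\Delta_{ij}\ne0,\quad\pa_j\Delta_{ij}\ne0 .
\end{equation}
On $\Mb_{2,2}$, let $\Delta$ be the analogous determinant at the two marked points, formed with local generators of their cotangent lines. It is well defined up to a unit.

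\begin{lemm}\label{reflection}
The ideal $(\Delta)^+$ on $\Mb_{2,2}$ is monomial.
\end{lemm}

\begin{proof}
Let $B\to\Mb_2$ be an \'etale morphism from a scheme. Since $B$ is normal and the automorphism scheme of its curve is finite over $B$, the hyperelliptic involution of the smooth fibers extends to an involution $\iota$ of the whole family.

The smooth scheme $Y=B\times_{\Mb_2}\Mb_{2,2}$ parametrizes a point $b\in B$, a stable curve $(C,p,q)$, and an isomorphism $\gamma$ from the stabilization of $C$ to the curve over $b$. Exchanging $p$ with $q$ and replacing $\gamma$ by $\iota\gamma$ defines an involution $\sigma$ of $Y$ that preserves the boundary. Off the boundary, $\sigma(p,q)=(\bar q,\bar p)$, and the fixed locus is the divisor $q=\bar p$. Let $K\subset Y$ be the closure of this divisor, with reduced local equation $\kappa$. By \eqref{interior}, $\Delta$ is a monomial times $\kappa$. By \eqref{plus}, it suffices to show that $(\kappa)^+$ is monomial at each $y\in K$.

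The fixed locus of an involution of a smooth scheme is smooth, and its tangent space is the invariant subspace. Thus $K$ is a union of connected components of the fixed locus. It is smooth, and $\sigma^*d\kappa=-d\kappa\ne0$ at $y$. In the henselian local ring at $y$ we have
\[
 \sigma^*a-a\in(\kappa)\qquad\text{for every }a,
\]
and $\sigma$ permutes the branches $z_i=0$ of the boundary.

Suppose that $\sigma$ preserves every branch, so that $\sigma^*z_i=u_iz_i$ for units $u_i$. Then $\kappa$ divides $(u_i-1)z_i$. It does not divide $z_i$, so $u_i(y)=1$. Hence the $dz_i$ are invariant at $y$, and $d\kappa$ is not in their span. Thus $(\kappa)^+=(1)$.

Otherwise we may choose the parameters so that $z_2=\sigma^*z_1$. Then $\kappa$ divides $z_1-z_2$, whose differential is nonzero. Hence $(\kappa)=(z_1-z_2)$ and $(\kappa)^+=(z_1,z_2)$.
\end{proof}

\subsection{Entries and minors}

\begin{lemm}\label{base}
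The base ideal of the relative canonical system on the universal curve $\Mb_{2,1}\to\Mb_2$ is monomial.
\end{lemm}

\begin{proof}
Let $C$ be a stable curve of genus two. If a smooth point $p$ were a base point, Riemann--Roch would give a map $C\to\PP^1$ with a single simple pole at $p$. It would be an isomorphism on the component $R$ through $p$ and constant on the other components. Each connected component of $\overline{C\setminus R}$ would then meet $R$ only once. By stability there would be at least three of these, each of positive genus, which is impossible.

A nonseparating node is not a base point either. The differentials with zero residue there come from a connected curve of genus one, so they form a line.

At a separating node, the universal curve has boundary parameters $x,y$ that restrict to coordinates on the two branches. The space $H^0(\omega_C)$ is spanned by nowhere vanishing differentials on the two genus one halves, extended by zero. Relative to the generator $dx/x=-dy/y$ of $\omega_C$, they are unit multiples of $x$ and $y$. Thus the base ideal has two generators with independent differentials at the node. It vanishes along the smooth locus $x=y=0$, which consists of separating nodes. So it equals $(x,y)$.
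\end{proof}

\begin{prop}\label{monomial}
On $\Md$, the ideals $I_1$ and $I_2^+$ are monomial.
\end{prop}

\begin{proof}
On a chart $V$, stabilizing $(C,\delta_i)$ and $(C,\delta_i,\delta_j)$ gives morphisms $g_i:V\to\Mb_{2,1}$ and $g_{ij}:V\to\Mb_{2,2}$. Stabilization preserves the bundle of differentials and does nothing to smooth curves. Generators of the cotangent line at $\delta_i$ before and after stabilization thus differ by a rational function invertible off the boundary, that is, by a ratio of monomials. Up to such ratios, the entries of $\varphi_i$ generate the pullback of the base ideal under $g_i$, and $\Delta_{ij}$ equals $g_{ij}^*\Delta$. The assertion for $I_1$ now follows from Lemma~\ref{base}.

The morphism $g_{ij}$ is log smooth. Indeed, let $V'\to V$ parametrize $m-2$ further marked points that make $(C,\delta_i,\delta_j)$ stable. This morphism is smooth, and for suitable $m$ its image contains any given point. Its composite with $g_{ij}$ is log smooth, since it factors as the smooth morphism $V'\to\Mb_{2,m}$ followed by forgetful morphisms. The required surjectivity for $g_{ij}$ follows.

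By Lemma~\ref{reflection}, \eqref{plus} and \eqref{pull}, each $(\Delta_{ij})^+$ is monomial. So is their sum $I_2^+$.
\end{proof}

\section{Sequential blowups of $\Mw$}

The aim of this section is the following statement.

\begin{prop}\label{blowups}
There is a finite sequence of blowups $\tMw\to\Mw$, along smooth centers contained in the boundary, such that $\tMw$ has simple normal crossing boundary and $\tMd$ is covered by charts on which $I_1=(\alpha)$ and, if $d\ge2$,
\[
 J=(\mu),\qquad I_2=\mu\cdot(\kappa,\nu).
\]
Here $\alpha$ and $\mu$ are monomials, $\kappa$ is transverse, and $\nu$ is a monomial or zero. If $d=2$, then $\nu=0$.
\end{prop}

At each stage, $\fX$ denotes the current blowup of $\Mw$, and $\fY$ is as in \S\ref{matrices}.

\subsection{Monomial ideals}

\begin{lemm}\label{goward}
Suppose that the boundary of $\fX$ is simple, and let finitely many nonzero monomial ideals be given on connected charts of $\fY$. After finitely many blowups of $\fX$, each along the intersection of two boundary divisors, the pullback of each ideal is locally generated by one monomial.
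\end{lemm}

\begin{proof}
Write the boundary as a sum of smooth divisors $E_i$. Each has at most one branch through a point, so every monomial is locally an equation of the pullback of a divisor $\sum m_iE_i$. By quasi-compactness, finitely many such divisors provide local generators for all the ideals. It therefore suffices to arrange, for two of them, that at each point one equation divides the other. This property persists under further blowups.

Let $\sum e_iE_i$ be the difference of the two divisors. Call $(i,j)$ \textsf{bad} if $e_i>0>e_j$ and $E_i\cap E_j\ne\emptyset$, and call $e_i-e_j$ its \textsf{gap}. We must remove all bad pairs. Blow up $E_i\cap E_j$ for a bad pair of largest gap. The boundary stays simple, the proper transforms of $E_i$ and $E_j$ are disjoint, and the exceptional divisor has coefficient $e_i+e_j$.

Suppose that the exceptional divisor forms a bad pair with the transform of $E_l$. Then $E_l$ meets $E_i\cap E_j$. If $e_i+e_j>0>e_l$, the new gap is smaller than that of the old bad pair $(i,l)$. If $e_l>0>e_i+e_j$, it is smaller than that of $(l,j)$. Thus either the largest gap drops, or it stays the same and fewer pairs attain it. The process terminates.
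\end{proof}

\subsection{The first round}

We begin by making the boundary simple, in the usual way. Let $r$ be the largest number of its branches through a point. Blow up the locus where it has $r$ branches, then the locus where its proper transform has $r-1$ branches, and so on down to two. Each center is locally cut out by boundary parameters. At the end, the proper transforms of the original boundary and of all the exceptional divisors are smooth.

These blowups are log smooth, as are those of Lemma~\ref{goward}. By Proposition~\ref{monomial} and \eqref{pull}, we can use that lemma to arrange that locally
\[
 I_1=(\alpha),\qquad I_2^+=(\mu)\quad\text{if }d\ge2,
\]
with $\alpha$ and $\mu$ monomials. If $d=1$, Proposition~\ref{blowups} is proved. For the rest of this section, let $d\ge2$.

\subsection{The second round}

\begin{lemm}\label{second}
After further blowups along intersections of two boundary divisors, $\fY$ is covered by charts on which
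\begin{equation}\label{form}
 I_2=\mu\cdot(\kappa,\nu),\qquad J=\mu\cdot(\kappa,\lambda),\qquad\lambda\mid\nu .
\end{equation}
Here $\kappa$ is transverse, $\mu$ and $\lambda$ are monomials, and $\nu$ is a monomial or zero. If $d=2$, then $\nu=0$.
\end{lemm}

\begin{proof}
Work near a point $v$ of a chart, and number the points of $D$ so that $\varphi_1$ is a pivot. Write $\Delta_{1j}=\mu\theta_j$. By Lemma~\ref{pivot}, $I_2=\mu\cdot(\theta_2,\dots,\theta_d)$. By \eqref{plus}, $\sum_j(\theta_j)^+=(1)$. So one of the $\theta_j$, say $\kappa=\theta_2$, is transverse near $v$.

We claim that near $v$
\begin{equation}\label{ab}
 I_2=\mu\cdot\big((\kappa)+\fa\big),\qquad J=\mu\cdot\big((\kappa)+\fb\big)
\end{equation}
for monomial ideals $\fa\subset\fb$, with $\fb\ne0$, and with $\fa=0$ if $d=2$. If $\kappa(v)\ne0$, take $\fa=0$ and $\fb=(1)$.

Otherwise $K=(\kappa=0)$ is smooth, and the boundary parameters restrict to part of a coordinate system on $K$. At points of $K$ off the boundary we have $\delta_2=\bar\delta_1$, and so $\delta_j\ne\bar\delta_1$ for $j\ge3$. By \eqref{interior}, none of
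\[
 \theta_3,\ \dots,\ \theta_d,\ \pa_1\kappa,\ \pa_2\kappa
\]
vanishes at such a point. Their restrictions to $K$ are thus monomials, so each is congruent modulo $\kappa$ to a monomial on the chart. Let $\fa$ be generated by the first $d-2$ of these monomials, and $\fb$ by all of them. The first equality of \eqref{ab} is clear. The second follows because $\fa$ is stable under every $\pa_j$, and because $\pa_j\Delta_{12}=0$ gives $\pa_j\kappa\in(\kappa)$ for $j\ge3$.

Finitely many such neighborhoods cover $\fY$. Apply Lemma~\ref{goward} to their ideals, so that locally $\fa=(\nu)$ and $\fb=(\lambda)$. The blowups are log smooth, so $\kappa$ stays transverse.
\end{proof}

\subsection{The third round}

In \eqref{form}, the functions $\kappa$ and $\lambda$ are coprime, so $(\mu)$ is the smallest principal ideal containing $J$. The ideals $(\kappa,\lambda)$ therefore define a closed substack $Z\subset\fY$, supported in the boundary. Proposition~\ref{blowups} holds as soon as $Z$ is empty. Otherwise, let $Z_1$ be an irreducible component of $Z$, with its reduced structure.

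\begin{lemm}\label{descent}
Near each of its points, $Z_1$ has ideal $(\kappa,z)$ for a boundary parameter $z$ dividing $\lambda$. Moreover, $Z_1$ is the preimage of a smooth closed substack $Z_0\subset\fX$.
\end{lemm}

\begin{proof}
The local branches of $Z$ are the loci $\kappa=z=0$ with $z\mid\lambda$. Each lies in exactly one boundary divisor, and different branches lie in different ones. Since $Z_1$ is irreducible, it is contained in a single smooth boundary divisor. So locally it consists of just one branch.

As $\pa_i(\mu\kappa)\in J$, we have $\pa_i\kappa\in(\kappa,\lambda)\subset(\kappa,z)$. Also $\pa_iz\in(z)$. Thus the restriction of the ideal of $Z_1$ to a fiber of $\fY\to\fX$ is stable under all vector fields on that fiber. In characteristic zero, such an ideal is zero or the unit ideal at each point, since any nonzero germ has an iterated derivative that is a unit. The fibers are connected, so $Z_1$ is a union of fibers.

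Let $Z_0$ be the reduced complement of the open image of $\fY\setminus Z_1$. Since $\fY\to\fX$ is smooth and surjective, the preimage of $Z_0$ is $Z_1$, and $Z_0$ is smooth.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{blowups}]
Blow up $\fX$ along $Z_0$. This blows up $\fY$ along $Z_1$. Over a neighborhood of a point of $Z_1$ there are two standard open sets.

On the one where $z=\kappa z'$, the boundary parameter $z$ is replaced by the two coordinates $\kappa$ and $z'$. Since $z\mid\lambda\mid\nu$, both $I_2$ and $J$ are generated by the monomial $\mu\kappa$. So \eqref{form} holds with $(\mu,\kappa,\lambda,\nu)$ replaced by $(\mu\kappa,1,1,0)$.

On the one where $\kappa=z\kappa'$, the equation of the boundary is unchanged and $\kappa'$ is transverse. So \eqref{form} holds with $(\mu,\kappa,\lambda,\nu)$ replaced by $(\mu z,\kappa',\lambda/z,\nu/z)$.

The boundary is still simple normal crossing, and $I_1$ is still locally generated by a monomial. Over our neighborhood, the new $Z$ lies in the second open set and has ideal $(\kappa',\lambda/z)$. It maps isomorphically onto the subscheme with ideal $(\kappa,\lambda/z)$. Away from $Z_1$ nothing has changed. Thus the new $Z$ is identified with a strictly smaller closed substack of the old one. Since $Z$ is noetherian, it becomes empty after finitely many repetitions.
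\end{proof}

\begin{rema}
The third round can be repeated on $\fY$ itself, with $I_2$ in place of $J$ and without the descent to $\fX$. This makes $I_2$ principal, and so diagonalizes $\varphi$ on a smooth blowup of $\Md$, as in \cite[Proposition 4.1]{HLN}. We do not use these additional blowups.
\end{rema}

\section{Local diagonalizability on $\tMP$}

\subsection{The main statement}

Define $\tMP$ as in Theorem~\ref{main}, using Proposition~\ref{blowups}. Fix a point of it, lying over a stable map $u:C\to\PP^n$. For general homogeneous coordinates $X_0,\dots,X_n$, the divisor $D=u^{-1}(X_0=0)$ is reduced and avoids the nodes, and $X_1$ has no zero on $u(D)$. The hyperplane $X_0=0$ defines a morphism from an open neighborhood of our point to $\tMd$. Choose a chart $V$ as in Proposition~\ref{blowups} through its image. The fiber product of the neighborhood with $V$ is a smooth neighborhood $W\to\tMP$. Let $x\in W$ lie over our point, and let $v$ be its image in $V$.

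A point of $W$ with values in a scheme is a point of $V$ together with a map $[1:f_1:\dots:f_n]$, where the $f_a$ are sections of $\sO(D)$. By Lemma~\ref{complex}, $W$ is thus open in the subscheme
\begin{equation}\label{equations}
 \sum_{i=1}^d w_i^a\,\varphi_i=0,\qquad 1\le a\le n,
\end{equation}
of $A=V\times\mathbb A^{(d+1)n}$. Here the $w_i^a$, for $0\le i\le d$ and $1\le a\le n$, are the coordinates on the second factor. By the choice of $X_1$, the function $f_1$ has a pole at every $\delta_i$. That is,
\begin{equation}\label{units}
 w_i^1(x)\ne0,\qquad 1\le i\le d .
\end{equation}

\begin{prop}\label{local}
For every $k\ge1$, the pullback of $\varphi^{(k)}$ to $W$ is diagonalizable near $x$. Moreover, near $x$ the subscheme $W\subset A$ is defined by equations
\begin{equation}\label{final}
 \mu_1h_1=\dots=\mu_rh_r=0,
\end{equation}
where $\mu_1\mid\cdots\mid\mu_r$ are monomials, and the differentials of $h_1,\dots,h_r$ and of the boundary parameters are independent at $x$. The $h_i$ need not vanish at $x$.
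\end{prop}

The proof depends on the number of pivots of $\varphi$ over the local ring $\sO_{V,v}$.

\subsection{Proof when there is one pivot}

This includes the case $d=1$. Exactly one of the vectors $\varphi_i/\alpha$ is nonzero at $v$. By \eqref{units}, the vector $\sum_iw_i^1\varphi_i/\alpha$ is nonzero at $x$. Hence the equations \eqref{equations} generate the ideal $(\alpha)=(\alpha w_1^1)$ near $x$, which has the form \eqref{final}. The ideal $(\alpha)$ is stable under the $\pa_i$, so it contains every entry of $\varphi^{(k)}$. Thus $\varphi^{(k)}$ is zero on $W$ near $x$.\qed

\subsection{Proof when there are at least two pivots}

Let $\varphi_1$ and $\varphi_2$ be pivots. The entries of $\varphi^{(k)}$ still generate $(\alpha)$, so these two columns are also pivots of $\varphi^{(k)}$.

\smallskip\noindent
{\it The matrices $\varphi^{(k)}$ with $k\ge2$.}
By Lemma~\ref{pivot}, the $2\times2$ minors of $\varphi^{(k)}$ are generated by the elements $\det(\varphi_1,\pa_j^r\varphi_j)$. For $j\ne1$, this element is $\pa_j^r\Delta_{1j}$. For $j=1$, it lies in $(\Delta_{21},\pa_1^r\Delta_{21})$, by the same lemma applied to the columns $\varphi_2,\varphi_1,\pa_1^r\varphi_1$. So the ideal of minors is generated by
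\begin{equation}\label{generators}
 \pa_j^r\Delta_{ij},\qquad i\in\{1,2\},\quad j\ne i,\quad 0\le r<k .
\end{equation}
These elements lie in $J=(\mu)$, which is stable under the $\pa_j$. Conversely, all the generators $\Delta_{ij}$ and $\pa_j\Delta_{ij}$ of $J$ are minors of $\varphi^{(2)}$. Thus for $k\ge2$ the ideal of minors equals $(\mu)$. By Lemma~\ref{pivot}, $\varphi^{(k)}$ is diagonalizable already on $V$ near $v$. Its diagonal entries are $\alpha$ and $\beta=\mu/\alpha$, where $\beta$ is a monomial divisible by $\alpha$.

\smallskip\noindent
{\it The matrix $\varphi$, when $I_2=J$ at $v$.}
By Lemma~\ref{pivot}, $\varphi$ is diagonalizable with entries $\alpha$ and $\beta$. After an invertible $\sO_{V,v}$-linear change from the variables $w_i^a$ to variables $y_i^a$, the equations \eqref{equations} read $\alpha y_1^a=\beta y_2^a=0$ for $1\le a\le n$. This has the form \eqref{final}.

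\smallskip\noindent
{\it The matrix $\varphi$, when $I_2\ne J$ at $v$.}
Now $\kappa$, $\nu$ and all the $\Delta_{ij}/\mu$ vanish at $v$. One of the elements \eqref{generators} with $k=2$ generates $J$, and it must have $r=1$. After exchanging the indices $1$ and $2$ if necessary, it is $\pa_j\Delta_{1j}$ for some $j\ne1$. Put $\theta_l=\Delta_{1l}/\mu$ for $2\le l\le d$. Since $\pa_j\Delta_{1l}=0$ for $l\ne j$, we obtain
\begin{equation}\label{derivative}
 \pa_j\theta_j(v)\ne0,\qquad \pa_j\theta_l(v)=0\quad(l\ne j).
\end{equation}

The lists $(\theta_2,\dots,\theta_d)$ and $(\kappa,\nu,0,\dots,0)$ generate the same ideal. Here and below, terms involving $\nu$ are omitted if $\nu=0$, as is the case when $d=2$. Over a local ring, two generating lists of equal length differ by an invertible matrix. Together with \eqref{basis}, this gives an invertible linear change of variables that turns \eqref{equations} into
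\[
 \alpha y_1^a=\beta g^a=0,\qquad\text{where}\quad
 g^a=\sum_{l=2}^d\theta_lw_l^a=\kappa y_2^a+\nu y_3^a .
\]
Apply $\pa_j$ to both expressions for $g^1$, keeping the $w_i^a$ fixed, and evaluate at $x$. Since $\kappa$, $\nu$ and $\pa_j\nu$ vanish at $v$, we get from \eqref{units} and \eqref{derivative}
\[
 0\ne\pa_j\theta_j(v)\,w_j^1(x)=\pa_j\kappa(v)\,y_2^1(x).
\]
Thus $y_2^1$ is a unit at $x$.

For $a\ge2$ put $h^a=y_3^a-y_2^ay_3^1/y_2^1$, so that $g^a=(y_2^a/y_2^1)g^1+\nu h^a$. The equations of $W$ become
\[
 \alpha y_1^a=0\quad(1\le a\le n),\qquad \beta g^1=0,\qquad \beta\nu h^a=0\quad(2\le a\le n).
\]
At $x$ we have $dg^1\equiv y_2^1\,d\kappa$ modulo the differentials of the boundary parameters, and $\kappa$ is transverse. Each $dh^a$ involves $dy_3^a$, which occurs in none of the other differentials. So these equations have the form \eqref{final}.

Finally, in the new bases,
\[
 \varphi=\begin{pmatrix}\alpha&0&0&0&\cdots\\0&\beta\kappa&\beta\nu&0&\cdots\end{pmatrix}.
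\]
On $W$, the equation $\beta g^1=0$ says that $\beta\kappa=-\beta\nu\,y_3^1/y_2^1$. Hence the pullback of $\varphi$ to $W$ is diagonalizable near $x$, with entries $\alpha$ and $\beta\nu$.\qed

\section{The resolution of $\MP$}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\tMw$ from Proposition~\ref{blowups}. Since $\Md\to\Mw$ is smooth, the blowups pull back to blowups of $\Md$ along smooth centers. The morphism $\tMP\to\MP$ is representable and proper, so $\tMP$ is a Deligne--Mumford stack.

The multidegree of $u^{-1}(H)$ is that of $u^*\sO_{\PP^n}(1)$. So the composite of $f_{U,H}$ with $\Md\to\Mw$ is the restriction of $\MP\to\Mw$. Both fiber products in the asserted isomorphism are therefore canonically $U\times_{\Mw}\tMw$.

On the curve over each neighborhood $W$, the bundle $\ff^*\sO_{\PP^n}(k)$ is $\sO(kD)$. By Lemma~\ref{complex} and Proposition~\ref{local}, the pullback of $\bR\pi_*\ff^*\sO_{\PP^n}(k)$ is represented by diagonalizable matrices on a smooth cover of $\tMP$. A smooth cover has sections \'etale locally, and diagonalizability is preserved by pullback. This proves the last assertion.
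\end{proof}

\begin{proof}[Proof of Corollary~\ref{nc}]
The equations \eqref{final} show that the singularities are normal crossings. To find the branches at $x$, let $\mathfrak p$ be a prime of $\sO_{A,x}$ containing these equations. If $\mathfrak p$ contains no $\mu_i$, it contains $(h_1,\dots,h_r)$. Otherwise, let $\mu_j$ be the first one in $\mathfrak p$, and let $z\in\mathfrak p$ be a boundary parameter dividing $\mu_j$. Then $z\nmid\mu_i$ exactly when $i<j$, and $h_i\in\mathfrak p$ for these $i$. So $\mathfrak p$ contains one of the ideals
\[
 (h_1,\dots,h_r),\qquad (z)+(h_i: z\nmid\mu_i)\quad\text{for a boundary parameter }z .
\]
Each of these contains the equations, and is either the unit ideal or the ideal of a smooth germ. The branches of $W$ at $x$ are therefore among these smooth germs.

The first germ lies over no boundary divisor of $\tMw$. The germ attached to $z$ lies over exactly one, namely $z=0$. As the boundary is simple, distinct branches at $x$ lie over distinct sets of boundary divisors. On the other hand, all branches of a given irreducible component of $\tMP$ lie over the same set. Hence each component has at most one branch at $x$, and is smooth.

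The blowups do not affect maps with smooth domain. If $d>2$, then $\varphi$ has rank two at such maps by \eqref{interior}. Since $\dim\Md=d+3$, the equations \eqref{equations} show that the main component has dimension $(d+3)+(d+1)n-2n=d(n+1)-n+3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{free}]
By base change and Theorem~\ref{main}, the sheaf $\pi_{N*}\ff_N^*\sO_{\PP^n}(k)$ is \'etale locally the kernel of a diagonal matrix. Since $N$ is smooth, we may take the \'etale neighborhoods to be integral. Each diagonal entry is then zero or a nonzerodivisor, so the kernel is free. If $d>2$, the rank on the main component is $kd-1$, by Riemann--Roch on a smooth curve.
\end{proof}

\end{document}
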